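# A short proof of the Fradelizi–Meyer functional Santaló theorem, with its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the functional Blaschke–Santaló theorem of Fradelizi and Meyer, including its equality case, from the Prékopa–Leindler theorem alone. The centre is found by maximizing one coordinate at a time. The equality case comes down to comparing two determinants. The proof uses no fixed point theorem, no symmetrization and no prior form of the Santaló inequality.

## 1. The theorem and earlier proofs

All functions called $f,g,\rho,F,G,H$ are measurable with values in $\mathbb R_+=[0,\infty)$. For $\rho$ on $\mathbb R_+$, put
$$I=\int_{\mathbb R^n}\rho(|x|^2)\,dx .$$

**Theorem.** *Let $0<\int_{\mathbb R^n} f<\infty$. There is a point $z\in\mathbb R^n$, depending only on $f$, with the following property. If $g$ and $\rho$ satisfy*
$$f(x)g(y)\le\rho(\langle x-z,y-z\rangle)^2\quad\text{whenever }\langle x-z,y-z\rangle>0, \tag{1}$$
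*then*
$$\int f\int g\le I^2. \tag{2}$$
*Suppose moreover that $f$ is log-concave and $0<I<\infty$. Then equality holds in (2) if and only if the following two conditions hold.*

**(a)** *For some $d>0$ and some positive definite matrix $T$,*
$$f(x)=d\,\rho(|T(x-z)|^2),\qquad g(x)=d^{-1}\rho(|T^{-1}(x-z)|^2)\quad\text{a.e.}$$

**(b)** *$\sqrt{\rho(s)\rho(t)}\le\rho(\sqrt{st})$ for almost every $(s,t)$.*

For log-concave $f$ this is the main theorem of Fradelizi and Meyer [FM]. The condition $0<I<\infty$ is implicit there. It only excludes the degenerate equalities $0=0$ and $\infty=\infty$.

### Earlier proofs

Ball [B] proved the inequality for even functions. Artstein-Avidan, Klartag and Milman [AKM] treated non-even functions for special kernels, notably the exponential one. Lehec [L3] gave a short induction for the exponential kernel. It is centred at the barycentre, which fails for general $\rho$ [L1]. I know of two proofs for general $\rho$.

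* **Fradelizi and Meyer [FM]** attach Ball's convex body $K_z$ to each point $z$. They study its centroid as $z\to\infty$ and use Brouwer's theorem to make the centroid vanish. They then apply the geometric Blaschke–Santaló inequality and the one-dimensional Prékopa–Leindler inequality, each with its equality case.
* **Lehec [L1]** has the simplest proof of (2) that I know, and it covers all integrable $f$. He applies Prékopa–Leindler on each cone of a Yao–Yao equipartition. He does not treat equality, and the main work lies in the partition theorem, which he quotes. Yao and Yao [YY] proved that theorem with the Borsuk–Ulam theorem, under regularity assumptions. The version Lehec needs is the subject of his separate eleven-page paper [L2]. It first shows that the centre is unique and depends continuously on the measure, and then matches the centres of two projected measures.

### What is new

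I keep Lehec's use of cones. Section 3 is his argument, and the triangular description of the cones appears in [L2]. To my knowledge, the two remaining steps are new.

1. **The partition is built by a short exchange argument** (Lemma 2). We add one coordinate at a time and never alter the earlier ones. No centres have to be matched, so uniqueness, continuity of the centre and Borsuk–Ulam are all unnecessary.
2. **The equality case is read off from the same partition** (Section 4). The characterization of ellipsoids in the geometric inequality becomes a corollary instead of an ingredient.

Yao–Yao partitions and the equality case of Prékopa–Leindler also appear together in [NT], in work on hypercontractivity.

### The one quoted result

Apart from basic measure theory and convexity, we use only the following classical theorem. See [D], or [BFR, Theorem 1.1] with $\lambda=1/2$.

**Prékopa–Leindler theorem** (equality case due to Dubuc). *Suppose $F(\xi)G(\zeta)\le H(\frac{\xi+\zeta}2)^2$ for all $\xi,\zeta\in\mathbb R^n$. Then $\int F\int G\le(\int H)^2$. If equality holds and $0<\int H<\infty$, then $H$ is a.e. equal to a log-concave function, and*
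$$F=\kappa H(\cdot+b),\qquad G=\kappa^{-1}H(\cdot-b)\quad\text{a.e.}$$
*for some $\kappa>0$ and $b\in\mathbb R^n$.*

## 2. The cones

A *word* is a finite, possibly empty, sequence $w$ of signs $\pm1$, and $|w|$ is its length. The letter $\varepsilon$ always denotes a word of length $n$. For a family $(a_w)_{|w|<n}$ of numbers or vectors, write
$$a_j^\varepsilon=a_{(\varepsilon_1,\dots,\varepsilon_{j-1})}\qquad(1\le j\le n).$$

**Lemma 1.** *For real numbers $(a_w)_{|w|<n}$, there is an $\varepsilon$ with $\varepsilon_ja_j^\varepsilon\ge0$ for all $j$. If some $a_w$ is nonzero, at least one of these inequalities can be made strict.*

*Proof.* Start from a shortest word $w$ with $a_w\ne0$, or from the empty word if there is none. Repeatedly append to the current word $u$ the sign of $a_u$, taking either sign if $a_u=0$. ∎

Let $E_j=\operatorname{span}(e_{j+1},\dots,e_n)$. A *frame* in $\mathbb R^n$ is a family of vectors $(v_w)_{|w|<n}$ with $v_w\in e_j+E_j$ when $|w|=j-1$. Let $A_\varepsilon$ be the matrix with columns $\varepsilon_jv_j^\varepsilon$. It is triangular with determinant $\pm1$. The cones of the frame and their duals are
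$$C_\varepsilon=A_\varepsilon\mathbb R_+^n,\qquad C_\varepsilon^*=A_\varepsilon^{-\top}\mathbb R_+^n=\{y:\varepsilon_j\langle v_j^\varepsilon,y\rangle\ge0\text{ for all }j\}.$$

**The cones $C_\varepsilon^*$ cover $\mathbb R^n$.** Given $y$, apply Lemma 1 to $a_w=\langle v_w,y\rangle$.

**The cones $C_\varepsilon$ cover $\mathbb R^n$.** More generally, for every word $w$ of length $k\le n$,
$$\bigcup_{\varepsilon\text{ extends }w}C_\varepsilon=\sum_{j\le k}\mathbb R_+\,w_j\,v_{(w_1,\dots,w_{j-1})}+E_k. \tag{3}$$
This follows by downward induction on $k$. The two choices of the $k$-th sign give the two halves of a line $\mathbb Rv$ with $v\in e_k+E_k$, and $\mathbb Rv+E_k=E_{k-1}$.

We now bisect all the cylinders $C_\varepsilon\times\mathbb R$ at once. Let $\theta=(c,a)$ consist of a real number $c$ and real numbers $a=(a_w)_{|w|<n}$. Define an affine function on each $C_\varepsilon$ by
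$$\varphi_\varepsilon^\theta(A_\varepsilon s)=c+\sum_{j=1}^n\varepsilon_ja_j^\varepsilon s_j\qquad(s\in\mathbb R_+^n).$$
Each $a_w$ acts as a seesaw. Increasing it raises the graphs over the cones extending $(w,+1)$, lowers those over the cones extending $(w,-1)$, and leaves the others fixed.

**Lemma 2.** *Fix a frame in $\mathbb R^n$. Let $f$ be integrable on $\mathbb R^n\times\mathbb R$, with mass $m_\varepsilon>0$ on each cylinder $C_\varepsilon\times\mathbb R$. Then there is a $\theta$ at which all the functions*
$$\Delta_\varepsilon(\theta)=\int_{C_\varepsilon\times\mathbb R}\operatorname{sign}\big(t-\varphi_\varepsilon^\theta(x)\big)f(x,t)\,dx\,dt$$
*vanish.*

*Proof.* The $\Delta_\varepsilon$ are continuous by dominated convergence. We first show:

$(*)$ *If $|\theta_k|\to\infty$ and $c_k$ is bounded below, then $\Delta_\varepsilon(\theta_k)\to-m_\varepsilon$ for some $\varepsilon$, along a subsequence.*

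Indeed, we may assume $\theta_k/|\theta_k|\to\theta=(c,a)\neq0$, and then $c\ge0$. Lemma 1 gives an $\varepsilon$ with $\varphi_\varepsilon^\theta>0$ in the interior of $C_\varepsilon$. Since $\varphi_\varepsilon^\theta$ is linear in $\theta$, we get $\varphi_\varepsilon^{\theta_k}\to+\infty$ there, which proves $(*)$. Symmetrically, if $c_k$ is bounded above, the same statement holds with limit $+m_\varepsilon$.

*Suppose first that $f>0$ everywhere.* Call $\theta$ *admissible* if $\Delta_\varepsilon(\theta)\ge0$ for all $\varepsilon$, and call $\varepsilon$ *heavy* if $\Delta_\varepsilon(\theta)>0$. The point $(c_0,0)$ is admissible for $c_0$ sufficiently negative. By $(*)$, the admissible points with $c\ge c_0$ form a compact set. So we may choose

> an admissible $\theta$ with the largest $c$ and, subject to that, with the most heavy words.

We claim that no word is heavy. Otherwise, let $u$ be a shortest word all of whose extensions $\varepsilon$ are heavy. If $u$ is empty, we can increase $c$ slightly, a contradiction. So $u=(w,\sigma)$ for some word $w$ and sign $\sigma$. Replace $a_w$ by $a_w+\sigma\delta$, with $\delta>0$ small.

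* The extensions of $(w,\sigma)$ stay heavy, by continuity.
* For the extensions of $(w,-\sigma)$, the graph drops strictly over the interior of $C_\varepsilon$. Since $f>0$, they are all heavy afterwards.
* The other $\Delta_\varepsilon$, and $c$, do not change.

Now all extensions of $w$ are heavy. By the minimality of $u$, this was not so before. We have gained a heavy word, a contradiction. Hence all the $\Delta_\varepsilon(\theta)$ vanish.

*For general $f$*, apply the first case to $f+\gamma/k$, where $\gamma$ is a positive probability density. This gives points $\theta_k$ with $|\Delta_\varepsilon(\theta_k)|\le1/k$ for all $\varepsilon$. By $(*)$ and its symmetric version, $(\theta_k)$ is bounded. Any limit point is a common zero. ∎

**Corollary 3** (the Yao–Yao partition). *If $0<\int_{\mathbb R^n}f<\infty$, there are a point $z$ and a frame such that $\int_{z+C_\varepsilon}f=2^{-n}\int f$ for every $\varepsilon$.*

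*Proof.* For $n=1$, take a median. Given $f$ on $\mathbb R^{n+1}$, apply the induction hypothesis to the marginal $\int f(\cdot,t)\,dt$, and translate so that the resulting point is $0$. Each cylinder $C_\varepsilon\times\mathbb R$ then has mass $2^{-n}\int f$.

Take $\theta=(c,a)$ from Lemma 2. The vectors $(v_w,a_w)$ for $|w|<n$, together with $e_{n+1}$ for every word of length $n$, form a frame in $\mathbb R^{n+1}$. Its cones, translated by $z=(0,c)$, are the sets
$$\{(x,t):x\in C_\varepsilon,\ \pm(t-\varphi_\varepsilon^\theta(x))\ge0\}.$$
Each carries half the mass of its cylinder. ∎

## 3. The inequality

Take $z$ and the frame from Corollary 3, and translate $f$ and $g$ so that $z=0$. Fix $\varepsilon$ and write $A=A_\varepsilon$. For $\xi\in\mathbb R^n$, let $e^\xi=(e^{\xi_1},\dots,e^{\xi_n})$ and $J(\xi)=e^{\xi_1+\dots+\xi_n}$. Put
$$F(\xi)=f(Ae^\xi)J(\xi),\qquad G(\xi)=g(A^{-\top}e^\xi)J(\xi),\qquad H(\xi)=\rho(|e^\xi|^2)J(\xi).$$
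Since $\langle Ae^\xi,A^{-\top}e^\zeta\rangle=|e^{(\xi+\zeta)/2}|^2>0$, condition (1) gives $F(\xi)G(\zeta)\le H(\frac{\xi+\zeta}2)^2$. Changing variables,
$$\int F=\int_{C_\varepsilon}f=2^{-n}\int f,\qquad \int G=\int_{C_\varepsilon^*}g,\qquad \int H=2^{-n}I.$$
Prékopa–Leindler therefore yields
$$\int f\int_{C_\varepsilon^*}g\le2^{-n}I^2. \tag{4}$$
The $2^n$ cones $C_\varepsilon^*$ cover $\mathbb R^n$, so summing over $\varepsilon$ proves (2).

## 4. The equality case

Condition (a), with any centre, gives equality by a change of variables. Conversely, suppose that $f$ is log-concave, that $0<I<\infty$, and that equality holds in (2). Then equality holds in (4) for every $\varepsilon$.

**Step 1: one quadratic form on each cone.** By the equality case of Prékopa–Leindler, $H$ is a.e. equal to a log-concave function. By Fubini, the same is true on almost every line with direction $(1,\dots,1)$. Hence $\tau\mapsto\rho(e^\tau)$ is a.e. equal to a log-concave function, which gives (b).

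We also have $F=\kappa H(\cdot+b)$ and $G=\kappa^{-1}H(\cdot-b)$ a.e. With $D=\operatorname{diag}(e^{b_1},\dots,e^{b_n})$, set
$$d_\varepsilon=\kappa\det D,\qquad M_\varepsilon=A^{-\top}D^2A^{-1},\qquad Q_\varepsilon(x)=\langle M_\varepsilon x,x\rangle .$$
The two identities become
$$f(x)=d_\varepsilon\,\rho(Q_\varepsilon(x))\ \text{ a.e. on }C_\varepsilon,\qquad g(y)=d_\varepsilon^{-1}\rho(\langle M_\varepsilon^{-1}y,y\rangle)\ \text{ a.e. on }C_\varepsilon^*. \tag{5}$$
The form $Q_\varepsilon$ is positive definite, and it is diagonal in the basis $v_1^\varepsilon,\dots,v_n^\varepsilon$. Integrating the first identity over $C_\varepsilon$ gives
$$\int f=d_\varepsilon\,I\,(\det M_\varepsilon)^{-1/2}. \tag{6}$$
It remains to show that $d_\varepsilon$ and $M_\varepsilon$ do not depend on $\varepsilon$.

**Step 2: the forms have equal determinants and agree where the cones meet.** Since the dual cones cover $\mathbb R^n$, every half-space $\{\langle\cdot,y\rangle\ge0\}$ contains some $C_\varepsilon$, and so has positive mass. Thus $0$ is interior to the convex set $\{f>0\}$. Being log-concave, $f$ is continuous and positive at $0$.

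By (5), for a.e. $x\in C_\varepsilon$ we have
$$f(rx)=d_\varepsilon\,\rho(r^2Q_\varepsilon(x))\quad\text{for a.e. }r>0. \tag{7}$$
Letting $r\to0$ shows that $\rho$ has essential limit $f(0)/d_\varepsilon$ at $0$. Hence all the $d_\varepsilon$ equal one number $d$. By (6), all the $M_\varepsilon$ have the same determinant.

The set $\{f>f(0)/2\}$ is a convex neighbourhood of $0$ of finite volume. Its gauge $N$ is therefore continuous, and positive away from $0$. Let $\ell$ be the measure of $\{r>0:d\rho(r^2)>f(0)/2\}$. By (7), for a.e. $x\in C_\varepsilon$,
$$\frac1{N(x)}=\big|\{r>0:f(rx)>f(0)/2\}\big|=\frac{\ell}{\sqrt{Q_\varepsilon(x)}}.$$
By continuity, $Q_\varepsilon=\ell^2N^2$ on all of $C_\varepsilon$. So any two of the forms agree on the intersection of their cones.

**Step 3: the forms coincide.** We show by downward induction on $|w|$ that $Q_\varepsilon$ is the same for all $\varepsilon$ extending $w$. This is trivial for $|w|=n$. Let $|w|=k-1$, and let $Q_\pm$ be the common forms of the extensions of $(w,\pm1)$. The wall
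$$B=\sum_{j<k}\mathbb R_+\,w_j\,v_{(w_1,\dots,w_{j-1})}+E_k$$
spans a hyperplane $W$ and has nonempty interior in $W$. By (3), each point of $B$ lies in a cone extending $(w,+1)$ and in a cone extending $(w,-1)$. By Step 2, $Q_+=Q_-$ on $B$, hence on $W$.

For every $\varepsilon$ extending $w$, we have $v_k^\varepsilon=v_w$, and the other vectors $v_j^\varepsilon$ span $W$. Since $Q_\varepsilon$ is diagonal in this basis,
$$Q_\pm(x+tv_w)=Q_\pm(x)+t^2Q_\pm(v_w)\qquad(x\in W,\ t\in\mathbb R).$$
The two forms agree on $W$ and have the same nonzero determinant. Therefore $Q_+(v_w)=Q_-(v_w)$, and so $Q_+=Q_-$.

Thus all the $M_\varepsilon$ equal one matrix $M$. Both families of cones cover $\mathbb R^n$, so (5) gives (a) with $T=M^{1/2}$. The theorem is proved. ∎

## 5. Two complements

Neither of these is used above.

**The geometric inequality.** For a convex body $K$, let
$$K^{*z}=\{y:\langle x-z,y-z\rangle\le1\text{ for all }x\in K\}.$$
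Take $f=\mathbf 1_K$, $g=\mathbf 1_{K^{*z}}$ and $\rho=\mathbf 1_{[0,1]}$. The theorem gives $\inf_z|K|\,|K^{*z}|\le|B_2^n|^2$, with equality only for ellipsoids. No symmetry of $K$ is needed.

**Equality without log-concavity.** The equality case is stated in [BBF] for measurable $f$. For $n\ge2$ our proof gives this too, with the following replacement for Step 2.

By Step 1, $e^{n\tau}\rho(e^{2\tau})$ is a.e. equal to an integrable log-concave function of $\tau$, which decays exponentially. Hence $S_p=\operatorname{ess\,sup}_{r>0}r^p\rho(r^2)$ is finite and positive for all $p$ near $n$.

Let $\varepsilon,\eta$ be words of length $n$. For a.e. $(x,y)\in C_\varepsilon\times C_\eta^*$ with $\langle x,y\rangle>0$, (1) and (5) give
$$\frac{d_\varepsilon}{d_\eta}\;r^p\rho(r^2Q_\varepsilon(x))\;s^p\rho(s^2\langle M_\eta^{-1}y,y\rangle)\le(rs)^p\rho(rs\langle x,y\rangle)^2\le\frac{S_p^2}{\langle x,y\rangle^{p}}$$
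for a.e. $r,s>0$. Taking the essential supremum in $(r,s)$, we obtain
$$\frac{d_\varepsilon}{d_\eta}\langle x,y\rangle^p\le\big(Q_\varepsilon(x)\langle M_\eta^{-1}y,y\rangle\big)^{p/2}.$$
By continuity this holds for all such pairs $(x,y)$.

For nonzero $x\in C_\varepsilon\cap C_\eta$, take $y=M_\eta x\in C_\eta^*$. This gives $d_\varepsilon/d_\eta\le(Q_\varepsilon(x)/Q_\eta(x))^{p/2}$, and exchanging $\varepsilon$ and $\eta$ gives equality. Since $p$ can vary, $d_\varepsilon=d_\eta$ and $Q_\varepsilon(x)=Q_\eta(x)$.

Now run Step 3 on the pairs $(d_\varepsilon,Q_\varepsilon)$. As $n\ge2$, each wall contains a nonzero point. So $d_+=d_-$, and (6) again gives equal determinants.

For $n=1$, log-concavity cannot simply be dropped. Take $z=0$, $\rho=\mathbf 1_{[0,1]}$, and
$$f=\mathbf 1_{(-2,0)}+2\cdot\mathbf 1_{(0,1)},\qquad g=\mathbf 1_{(-1/2,0)}+\tfrac12\mathbf 1_{(0,1)}.$$
Then (1) holds and (2) is an equality, but (a) fails.

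## References

[AKM] S. Artstein-Avidan, B. Klartag, V. Milman, *The Santaló point of a function, and a functional form of the Santaló inequality*, Mathematika 51 (2004), 33–48.

[B] K. Ball, *Isometric problems in $\ell_p$ and sections of convex sets*, PhD thesis, Cambridge, 1986.

[BBF] F. Barthe, K. J. Böröczky, M. Fradelizi, *Stability of the functional forms of the Blaschke–Santaló inequality*, Monatsh. Math. 173 (2014), 135–159.

[BFR] K. J. Böröczky, A. Figalli, J. P. G. Ramos, *A quantitative stability result for the Prékopa–Leindler inequality for arbitrary measurable functions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 41 (2024), 565–614.

[D] S. Dubuc, *Critères de convexité et inégalités intégrales*, Ann. Inst. Fourier 27 (1977), no. 1, 135–165.

[FM] M. Fradelizi, M. Meyer, *Some functional forms of Blaschke–Santaló inequality*, Math. Z. 256 (2007), 379–395; arXiv:math/0609553.

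[L1] J. Lehec, *Partitions and functional Santaló inequalities*, Arch. Math. 92 (2009), 89–94.

[L2] J. Lehec, *On the Yao–Yao partition theorem*, Arch. Math. 92 (2009), 366–376.

[L3] J. Lehec, *A direct proof of the functional Santaló inequality*, C. R. Math. Acad. Sci. Paris 347 (2009), 55–58.

[NT] S. Nakamura, H. Tsuji, *Hypercontractivity beyond Nelson's time and its applications to Blaschke–Santaló inequality and inverse Santaló inequality*, arXiv:2212.02866.

[YY] A. C. Yao, F. F. Yao, *A general approach to $d$-dimensional geometric queries*, Proc. 17th ACM Symposium on Theory of Computing (1985), 163–168.
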